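# Translation-like actions of ℤ² on two-dimensional hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen showed that ℤ² acts translation-like on closed hyperbolic 3-manifold groups. We show that it also acts translation-like on some hyperbolic groups of geometric dimension two, the least possible dimension, although it does not coarsely embed in any of them. A uniform lattice of the Bourdon building $I_{p,q}$ admits such an action if and only if $q\ge p-1$. Random groups admit one at every density $0<d<1/2$, which answers a question of Cohen.

## 1. Introduction

An action on a finitely generated group $G$ is *translation-like* if it is free and each acting element moves all points of $G$ a bounded distance [Wh]. A map between finitely generated groups is *regular* if it is Lipschitz and its fibres have bounded cardinality. Orbit maps of translation-like actions are regular [Ji].

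### Previous results

Cohen [Co] proved that ℤ² acts translation-like on the fundamental group of every closed hyperbolic 3-manifold. McReynolds and Pengitore [MP] extended this to cocompact lattices in noncompact semisimple Lie groups not isogenous to $SL_2(\mathbb R)$. In the other direction, separation profiles exclude free groups, surface groups, and all hyperbolic groups of conformal dimension less than 2 [BST, Ji, HMT2]. No Baumslag–Solitar group of exponential growth acts translation-like on a hyperbolic group [HMT2].

The constructions of [Co, MP] in hyperbolic groups use horospheres, so their orbits are coarsely embedded. This cannot happen in dimension two. Kropholler and Pengitore [KP] proved that ℤ² does not coarsely embed in any hyperbolic group of geometric dimension 2.

Cohen asked which hyperbolic groups admit a translation-like ℤ²-action, and in particular whether random groups or hyperbolic one-relator groups do. To my knowledge, no two-dimensional hyperbolic group was known even to receive a regular map from ℤ².

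### New results

For $p\ge5$ and $q\ge2$ let
$$\Gamma_{p,q}=\langle a_i\ (i\in\mathbb Z/p)\mid a_i^q,\ [a_i,a_{i+1}]\rangle .$$
This hyperbolic group acts geometrically on Bourdon's building $I_{p,q}$, a CAT(−1) complex of right-angled $p$-gons with $q$ polygons at each edge [Bo].

**Theorem A.** *The group ℤ² acts translation-like on $\Gamma_{p,q}$ if and only if $q\ge p-1$. If $q\ge p-1$, then ℤ² acts translation-like on every hyperbolic group into which $\Gamma_{p,q}$ embeds quasi-isometrically.*

For example, ℤ² acts translation-like on the kernel of $\Gamma_{5,4}\to(\mathbb Z/4)^5$, which is the fundamental group of a compact locally CAT(−1) 2-complex. Dimension two is optimal, since groups of dimension one are free.

**Theorem B.** *Fix $r\ge2$ and $0<d<1/2$. There is $p$ such that, with probability tending to 1, a random group on $r$ generators at density $d$ contains a quasi-isometrically embedded copy of $\Gamma_{p,p-1}$. Hence ℤ² acts translation-like on it.*

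The "only if" part of Theorem A follows from known separation profiles. The existence statements are the new content. The one-relator case of Cohen's question is not settled here.

Section 2 reduces the problem to finding a regular map with quasiconvex image. Section 3 assigns an interval to each point of ℤ², so that each row tiles ℝ. Viewing these intervals in $\partial\mathbb H^2$ gives a Lipschitz map from ℤ² to an apartment. Sections 4 and 5 lift this map to the building with bounded fibres. Section 6 treats random groups.

We write $\lesssim$ and $\asymp$ for inequalities and equalities up to uniform multiplicative constants. Auxiliary notation is local to each section.

## 2. From regular maps to actions

**Proposition 2.1.** *Let $G$ be a non-elementary hyperbolic group. If there is a regular map $f:\mathbb Z^2\to G$ with quasiconvex image $F$, then ℤ² acts translation-like on $G$.*

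*Proof.* We first find pairwise disjoint translates $aF$, $a\in A$, whose union is coarsely dense. If the limit set of $F$ is all of $\partial G$, then $F$ itself is coarsely dense.

Otherwise, some loxodromic element has both fixed points outside this limit set, and a high power of it moves the limit set off itself. So there are translates $F_1,F_2$ of $F$ for which the Gromov products $(z_1|z_2)_1$, $z_i\in F_i$, are bounded. By hyperbolicity there is $D$ such that, for each $g\in G$, one of $gF_1,gF_2$, which we call $F_g$, satisfies
$$d(g,F_g)\le D,\qquad (1|z)_g\le D\quad\text{for all }z\in F_g .$$

Suppose $z\in F_g\cap F_h$ and $|h|\le|g|$. Both $g$ and $h$ are uniformly close to a geodesic $[1,z]$, so $g$ is uniformly close to $[h,z]$. Quasiconvexity gives $d(g,F_h)\le R$ for a uniform constant $R$.

Now list $G$ in order of nondecreasing length. Select $F_g$ whenever no previously selected set comes within $R$ of $g$. The selected sets are disjoint and their union is coarsely dense.

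The map $\Psi:A\times\mathbb Z^2\to G$, $(a,v)\mapsto af(v)$, has bounded fibres and coarsely dense image. We finish with Whyte's matching argument [Wh]. Join $(a,v)$ to $g$ when $d(\Psi(a,v),g)\le R'$. This bipartite graph is locally finite. Since $G$ is nonamenable, passing to $R'$-neighbourhoods multiplies the size of every finite subset of $G$ by at least a factor tending to infinity with $R'$. So Hall's condition holds on both sides for large $R'$. Hence there is a bijection $\Phi$ at bounded distance from $\Psi$. The action $v'\cdot\Phi(a,v)=\Phi(a,v+v')$ is translation-like. ∎

## 3. A family of diffeomorphisms of the line

**Proposition 3.1.** *For every $\alpha>1$ there are a constant $C_0$ and increasing diffeomorphisms $U_y:\mathbb R\to\mathbb R$, $y\in\mathbb R$, such that $\rho(x,y)=1/U_y'(x)$ has the following properties for every $x$.*

- **(R1)** $|\partial_x\rho|\le C_0$.
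- **(R2)** *If $|y-y'|\le1$, then $|U_y(x)-U_{y'}(x)|\le C_0$ and $\rho(x,y)\le C_0\rho(x,y')$.*
- **(R3)** *For every finite interval $J$ of integers, $\sum_{y\in J}\rho(x,y)^\alpha\le C_0\max_{y\in J}\rho(x,y)^\alpha$.*
- **(R4)** $\limsup_{y\to+\infty}\rho(x,y)=\infty$.

We think of $y$ as time. At sparse times, called peaks, $U_y$ compresses long intervals to bounded length. Constants in this section depend only on $\alpha$.

### The construction

Let $P$ be a power of 2, and put $B=2^{10}P$ and $T=2^{20}P$. Take $P$ so large that $P^\alpha\ge2T$. Define $\sigma\in(0,1)$ by $B^\sigma=P$. Then $T^\sigma>P$ and $T^{1-\sigma}>B/P=2^{10}$. So we can fix $\varepsilon\in(0,1)$ with
$$T^{\sigma(1-\varepsilon)}>P,\qquad \eta:=BT^{\sigma-1}/P^{1-\varepsilon}<1.\tag{1}$$

For $i\ge1$, the *peaks of level $i$* are the points of $T^i(\mathbb Z+\frac34)+\{0,2B^i\}$. They come in *pairs* $\{c,c+2B^i\}$. A peak of level greater than $i$ is congruent modulo $T^i$ to a point of $[0,T^i/2]$, because $B$ and $T$ are powers of 2. Hence:

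**(S)** Distinct peaks of levels $i\le j$ that do not form a pair are at least $T^i/5$ apart.

A peak $c$ of level $i$ is *active* at $y$ if $|y-c|<B^i$. At most one peak of each level is active at a given time. Since $|c|\ge T^i/5$, only finitely many peaks are active on any bounded interval. Put $t_c(y)=1+|y-c|$. From (S) we get:

**(S′)** If a peak of level $i$ is active at $y$, then $t_{c'}(y)\ge T^i/6$ for every peak $c'$ of higher level.

Fix a smooth 1-periodic function $\psi:\mathbb R\to[0,1]$ that equals 1 on $[-0.4,0.4]$ and 0 on $[0.45,0.55]$. Let $\varphi_c=0$ if $c$ is the first peak of its pair, and $\varphi_c=1/2$ otherwise. For $c$ of level $i$ define
$$\nu_c(z)=\big(P^{-\varepsilon i}+\psi(zP^{-i}+\varphi_c)\big)^{-1/\varepsilon}.$$
Then $0<\nu_c\le P^i$ and $|\nu_c'|\lesssim\nu_c^{1+\varepsilon}P^{-i}$. The mean $\bar\nu_c$ of $\nu_c$ lies in $[P^i/10,P^i]$. Put
$$R_c(y)=\min(P^i,t_c(y)^\sigma),\qquad \theta_c(y)=R_c(y)P^{-i},$$
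$$g_{c,y}(z)=\theta_c(y)z+(1-\theta_c(y))\int_0^z\frac{\nu_c}{\bar\nu_c}.$$

The diffeomorphism $g=g_{c,y}$ is the identity unless $c$ is active. It fixes $P^i\mathbb Z$, so it moves points by at most $P^i$. When $c$ is active we have $R_c\asymp t_c^\sigma$, and direct differentiation gives
$$\theta_c\le g'\le10,\qquad g'\asymp\frac{R_c+\nu_c}{P^i},\qquad \frac{|g''|}{(g')^2}\lesssim R_c^{\varepsilon-1},\qquad|\partial_yg|\le t_c^{\sigma-1}.\tag{2}$$
Primes on $g$ denote $z$-derivatives. All functions are locally Lipschitz in $y$, and $y$-derivatives are taken almost everywhere.

Let $c_1,\dots,c_n$ be the peaks active at $y$, with levels $i_1<\dots<i_n$. Define
$$U_y=g_{c_1,y}\circ\dots\circ g_{c_n,y}.$$

### Proof of (R1)

Write $g_k=g_{c_k,y}$. By the chain rule, with each factor evaluated at its own input,
$$|\partial_x\rho|=\frac{|U_y''|}{(U_y')^2}\le\sum_k\frac{|g_k''|}{(g_k')^2}\prod_{l<k}\frac1{g_l'}.$$
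By (S′), $R_{c_{l+1}}\ge P^{i_l}$. So the product is at most $\prod_{l<k}P^{i_l}/R_{c_l}\le P^{i_{k-1}}$, where $i_0=0$. Also $R_{c_k}\gtrsim T^{\sigma i_{k-1}}$. By (2), the $k$-th term is $\lesssim(PT^{-\sigma(1-\varepsilon)})^{i_{k-1}}$. The sum is bounded by (1).

### Reduction to one variable

Fix $x$. For $j\ge0$, let $z_j(y)$ be the image of $x$ under the composition of the factors of level greater than $j$.

Suppose $t_c(y)\ge T^j/6$ for all peaks $c$ of level greater than $j$. List the active ones by increasing level, with indices $l=0,1,\dots$. By (S′), the $l$-th has $t_c\ge T^{j+l}/6$. Hence, by (2),
$$|z_j'(y)|\lesssim\sum_{l\ge0}10^lT^{(j+l)(\sigma-1)}\lesssim T^{j(\sigma-1)}.\tag{3}$$
For $j=0$ the hypothesis always holds. This proves the first half of (R2).

For $j\ge1$, estimate (3) holds on the $B^j$-neighbourhood of any pair of level $j$, an interval of length $4B^j$. We have $|(\log\nu_c)'|\lesssim P^{(\varepsilon-1)j}$ for both peaks $c$ of the pair. So $\log\nu_c(z_j(y))$ varies by $O(\eta^j)$ on this interval.

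For a peak $c$ of level $j$ define
$$n_c=\nu_c(z_j(c)),\qquad h_c(y)=\frac1{\theta_c(y)+(1-\theta_c(y))\,n_c/\bar\nu_c},\qquad h=\prod_ch_c .$$
Since $\sum\eta^j<\infty$, we have $\rho(x,y)\asymp h(y)$, uniformly in $x$ and $y$. The factor $h_c$ depends only on $t_c(y)$ and equals 1 where $c$ is inactive. It satisfies
$$h_c\asymp\frac{P^j}{\min(P^j,t_c^\sigma)+n_c},\qquad|(\log h_c)'|\lesssim\frac1{t_c}.\tag{4}$$

For every $s$, at least one of $\psi(s)$ and $\psi(s+\frac12)$ equals 1. So each pair of level $j$ contains a *good* peak $c$, for which $n_c\lesssim1$ and hence $h_c(c)\gtrsim P^j$. At a good peak in the first positive pair of level $j$, no other peak is active. This proves (R4).

Write $h_{>k}$ and $h_{\le k}$ for the products over the peaks of the indicated levels.

**Lemma 3.2.** *Let $k\ge0$, let $\mathcal C$ be a set of peaks of level greater than $k$, and let $|y-y'|\le2T^k$. If $t_c(y),t_c(y')\ge T^k/10$ for all $c\in\mathcal C$, then $\prod_{\mathcal C}h_c(y)\asymp\prod_{\mathcal C}h_c(y')$.*

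*Proof.* By (S), at most two peaks of $\mathcal C$ lie within $T^k$ of $[y,y']$. For these, $t_c(y)\asymp t_c(y')$, so $h_c(y)\asymp h_c(y')$. At any point of $[y,y']$, the other active peaks of $\mathcal C$ satisfy $\sum1/t_c\lesssim T^{-k}$, by (S′). Now integrate the second estimate in (4). ∎

The case $k=0$ gives the second half of (R2).

**Lemma 3.3.** *If $I$ is an interval of length at most $T^k$, then $\int_Ih_{\le k}^\alpha\lesssim P^{\alpha k}$.*

*Proof.* Let $P^{\alpha k}m_k$ be the supremum of these integrals, so $m_0=1$. The part of $I$ where no peak of level $k$ is active contributes at most $TP^{\alpha(k-1)}m_{k-1}$.

At most four peaks $c$ of level $k$ are active somewhere on $I$. Divide the set where $c$ is active into the parts on which $T^j/10\le t_c<T^{j+1}/10$, for $0\le j<k$. On the $j$-th part, $h_c\lesssim P^kT^{-\sigma j}$, and by (S′) no level strictly between $j$ and $k$ is active. That part is covered by $T$ intervals of length $T^j$. Therefore
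$$m_k\le\tfrac12m_{k-1}+C\sum_{j<k}\beta^jm_j,\qquad\beta=(P/T^\sigma)^\alpha<1 .$$
For $S_k=\max_{j\le k}m_j$ this gives $S_k\le2+2C\sum_{j<k}\beta^jS_j$. By induction, $S_k\le2\prod_{j<k}(1+2C\beta^j)$, which is bounded. ∎

### Proof of (R3)

By (R2), it suffices to show that $\int_Jh^\alpha\lesssim H^\alpha$ for every compact real interval $J$, where $H=\max_Jh$. This is trivial if $|J|<2T$. Otherwise choose $k\ge1$ with $2T^k\le|J|<2T^{k+1}$. We use the following observation.

**(∗)** *If $0\le j\le k$, $y\in J$, and $t_c(y)\ge T^j/10$ for all peaks $c$ of level greater than $j$, then $P^jh_{>j}(y)\lesssim H$.*

This is trivial for $j=0$. For $j\ge1$, the interval $J$ contains a good peak $c$ of level $j$ within $2T^j$ of $y$. No other peak of level at most $j$ is active at $c$. By (S) and Lemma 3.2,
$$H\ge h(c)\gtrsim P^jh_{>j}(c)\asymp P^jh_{>j}(y).$$

First consider the points $y\in J$ with $t_c(y)\ge T^k/10$ for all peaks $c$ of level greater than $k$. By (∗) and Lemma 3.3, they contribute $\lesssim H^\alpha$ to the integral.

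Assign every other point of $J$ to a nearest peak of level greater than $k$. By (S), boundedly many peaks occur. Fix one of them, $c$, of level $i$, and let $E$ be the set assigned to it. On $E$ the partner of $c$ is inactive, and all remaining peaks of level greater than $k$ are at distance at least $T^k$. By Lemma 3.2, there is a number $w$ such that $h_{>k}\asymp wh_c$ on $E$.

For $0\le j<k$ let $E_j=\{y\in E:T^j/10\le t_c(y)<T^{j+1}/10\}$. By (S), a peak of level $l\in(j,k]$ is at distance at least $T^l/10$ from $E_j$, and so is inactive there. Thus (∗) applies on $E_j$, and on that set
$$P^jh_{>j}=P^jh_{>k}\asymp e_j:=\frac{wP^{i+j}}{\min(P^i,T^{\sigma j})+n_c}.$$
It follows that $e_j\lesssim H$ whenever $E_j\ne\emptyset$. Lemma 3.3 gives $\int_{E_j}h^\alpha\lesssim e_j^\alpha$.

Consider the three ranges $T^{\sigma j}\le n_c$, $\;n_c<T^{\sigma j}\le P^i$ and $P^i<T^{\sigma j}$. On these, $e_j$ is comparable to a geometric progression of ratio $P$, $P/T^\sigma$ and $P$ respectively. None of these ratios is 1. Hence $\sum_{E_j\neq\emptyset}e_j^\alpha\lesssim H^\alpha$. This completes the proof of Proposition 3.1. ∎

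## 4. Walls

The group $W=\Gamma_{p,2}$ is the reflection group of a regular right-angled $p$-gon in $\mathbb H^2$, with centre $o$. Its growth series is $(1+t)^2/(1-(p-2)t+t^2)$. Its growth rate $\lambda$ therefore satisfies $\lambda+\lambda^{-1}=p-2$, so
$$p-3<\lambda<p-2.\tag{5}$$

We recall standard facts about $W$ and about normal forms in graph products [Da, Gr].

A *wall* is a line of the tessellation. Each wall has a type in $\mathbb Z/p$. Two walls are disjoint or orthogonal, and walls of the same type are disjoint. Let $I_w$ be the arc at infinity of the side of $w$ not containing $o$.

An element $g\in W$ is determined by the set $N(g)$ of walls separating $o$ from $go$, and $|N(g)|=|g|$. A finite set $N$ of walls has this form exactly when the following two conditions hold:

- the interiors of its arcs intersect pairwise;
- if $w\in N$ and $I_w\subset I_{w'}$, then $w'\in N$.

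In particular, for each nondegenerate arc $I$, the set $N(I)=\{w:I\subset I_w\}$ has this form.

Give $\Gamma=\Gamma_{p,q}$ the generating set of all nontrivial powers of the $a_i$. Elements of $\Gamma$ correspond bijectively to sets $N(g)$ equipped with a *labelling* $N(g)\to\{1,\dots,q-1\}$. To obtain the element, take a reduced word for $g$ and use the label of each wall crossed as the exponent of the corresponding letter. The *prefixes* of an element are the points on geodesics from 1 to it. They are obtained by restricting the labelling to the subsets $N(g')\subset N(g)$.

**Lemma 4.1.** *There is an identification of $\partial\mathbb H^2$ with $\mathbb R/\mathbb Z$ for which every nondegenerate arc $I$ satisfies:*

1. $|N(I)|=\log_\lambda(1/|I|)+O(1)$;
2. *if $|I|\le s\le1/4$, the number of $w\in N(I)$ with $|I_w|>s$ is $\log_\lambda(1/s)+O(1)$.*

*Proof.* By Coornaert's theorem [Coo], $\partial W=\partial\mathbb H^2$ carries a probability measure $\mu$ with $\mu\{\zeta:(\xi|\zeta)\ge n\}\asymp\lambda^{-n}$ for all $\xi$ and $n\geq 0$. Here Gromov products refer to the word metric. This measure has full support and no atoms. We parametrise the circle by it.

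For (1), it suffices to treat arcs $I$ of small visual angle $\vartheta$ at $o$. Let $\xi$ be the visual midpoint of $I$. Let $z\in[o,\xi)$ be at distance $\log(1/\vartheta)$ from $o$, and let $n$ be the word length of a polygon containing $z$. By the Morse lemma, $I$ lies between the two sets $\{\zeta:(\xi|\zeta)\ge n\pm C\}$, for a uniform $C$. Thus $\mu(I)\asymp\lambda^{-n}$.

Seen from $z$, the arc $I$ subtends an angle bounded below, and it stays a definite angle away from $o$. If a wall $w$ is far from $z$, the half-plane beyond $w$ subtends a small angle at $z$. If that half-plane contains $o$, it misses $I$, so $w\in N(I)$. Otherwise its arc is $I_w$, which is too small to contain $I$. So $N(I)$ agrees with the set of walls separating $o$ from $z$, apart from boundedly many walls near $z$. This proves (1).

For the lower bound in (2), apply (1) to an arc of length $2s$ containing $I$. For the upper bound, fix $x\in I$. Every wall counted lies in $N([x-s/2,x])\cup N([x,x+s/2])$. By (1), each of these two sets exceeds its subset $N([x-s/2,x+s/2])$ by $O(1)$ walls. ∎

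**Lemma 4.2.** *An element of $\Gamma$ has at most two prefixes of each length.*

*Proof.* Let $A,A'$ be the wall sets of two distinct prefixes of equal length. Every wall of $A\setminus A'$ crosses every wall of $A'\setminus A$, since their arcs overlap and are not nested. There are no three pairwise orthogonal lines in $\mathbb H^2$, and no rectangles. So $|A\setminus A'|=|A'\setminus A|=1$. Three distinct sets differing pairwise by one exchange would give three pairwise orthogonal walls. ∎

## 5. Proof of Theorem A

Suppose first that $q\le p-2$. The separation profile is monotone under regular maps, and that of ℤ² is $n^{1/2}$ [BST]. The profile of $\Gamma_{p,2}$ is $\log n$ [BST]. For $q\ge3$, the profile of $\Gamma_{p,q}$ is $n^{1-1/Q}$, where $Q=1+\log(q-1)/\log\lambda$ is the conformal dimension [Bo, HMT1]. By (5), $Q<2$. So there is no translation-like action.

Quasi-isometric embeddings between hyperbolic groups are regular and preserve quasiconvexity. The rest of Theorem A therefore follows from Proposition 2.1 and the next result.

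**Proposition 5.1.** *If $q\ge p-1$, there is a regular map $\mathbb Z^2\to\Gamma_{p,q}$ with quasiconvex image.*

*Proof.* By (5), we can choose $\alpha>1$ with $\lambda^\alpha<q-1$. Take $U_y$ and $\rho$ from Proposition 3.1. From now on, times are integers.

**Step 1: cells.** The *cell* of $v=(u,y)\in\mathbb Z^2$ is $I_v=U_y^{-1}([u,u+1))$. By (R1), $\log\rho(U_y^{-1}(u),y)$ is Lipschitz in $u$. Hence $\rho(x,y)\asymp|I_v|$ for $x\in I_v$. Together with (R2), this shows that adjacent $v,v'$ satisfy
$$|I_v|\asymp|I_{v'}|\asymp\operatorname{diam}(I_v\cup I_{v'}).\tag{6}$$

We first construct the map on $V=[-n,n]^2\cap\mathbb Z^2$, with constants independent of $n$. Let $m$ be a large integer, to be fixed in Step 3, and put $s_k=\lambda^{-km}$.

Precomposing all the $U_y$ with one increasing affine map preserves (R1)–(R4), with the same $C_0$. So we may assume that all cells of $V$ lie in an interval about $1/2$ that is as short as we like, and that $\rho\le1$ on this interval for $|y|\le n$. We view the cells as arcs of $\mathbb R/\mathbb Z=\partial\mathbb H^2$, and consider only walls whose arc contains a cell.

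**Step 2: labels.** A wall has *generation* $k$ if $s_{k+1}<|I_w|\le s_k$. Its *depth* is the number of walls of the same type whose arcs contain $I_w$. Its *position* $\operatorname{pos}(w)\in\mathbb Z/p\times\mathbb Z/2m$ records its type and its depth modulo $2m$.

For $k\ge1$, the *zones* of generation $k$ are the intervals $Z=[\xi,\xi+s_k)$ with $\xi\in s_k\mathbb Z$. If $w$ has generation $k$, let $Z(w)$ be the zone of generation $k$ containing the left endpoint of $I_w$.

Put $K=2C_0+1$. The zone $Z$ *ticks* at time $y$ if $\rho(\xi,y)\ge Ks_k$. Its *clock* $n_Z(y)$ is the number of its ticks in $[-n,y]$. By (R1), whenever $|x-\xi|\le2s_k$,
$$\rho(x,y)\ge2Ks_k\ \Longrightarrow\ Z\text{ ticks at }y\ \Longrightarrow\ \rho(x,y)\ge s_k.\tag{7}$$

For each zone $Z$ and each clock reading $a$, we will choose a *codeword*
$$\omega_{Z,a}:\mathbb Z/p\times\mathbb Z/2m\to\{1,\dots,q-1\}.$$
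At time $y$, give a wall $w$ of generation at least 1 the label $\omega_{Z,n_Z(y)}(\operatorname{pos}(w))$, where $Z=Z(w)$. Walls of generation 0 always have label 1. By (7):

**(L)** If the label of $w$ differs at times $y-1$ and $y$, then $\rho(x,y)\ge|I_w|$ for all $x\in I_w$.

For an interval $I$ containing a cell, let $F(I,y)\in\Gamma$ be the set $N(I)$ with its labels at time $y$. If $I\subset I'$, then $F(I',y)$ is a prefix of $F(I,y)$. By Lemma 4.1, their distance is $\log_\lambda(|I'|/|I|)+O(1)$. Define
$$f(u,y)=F(I_{(u,y)},y).$$

This map is uniformly Lipschitz, whatever the codewords are. Indeed, let $v,v'$ be adjacent, with times $y,y'$, and let $x\in I_v$. By (6), there is an interval $I\supset I_v\cup I_{v'}$ with $|I|\asymp|I_v|$ that is longer than both $\rho(x,y)$ and $\rho(x,y')$. By (L), $F(I,y)=F(I,y')$. This element is at bounded distance from both $f(v)$ and $f(v')$.

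**Step 3: choosing the codewords.** Constants in this step are independent of $m$.

Let $k\ge1$, $|I_v|\le s_{k+1}$ and $x\in I_v$. By Lemma 4.1, $N(I_v)$ contains $m+O(1)$ walls of generation $k$. Each is assigned either to the zone $Z_2$ containing $x$ or to its left neighbour $Z_1$. Let $S_i$ be the set of positions of the walls assigned to $Z_i$. We call $(S_1,S_2)$ a *pattern*.

Among these walls, those of a given type are nested and have consecutive depths. As the depth increases, those assigned to $Z_1$ come first. So for large $m$ all the positions are distinct, and $|S_1|+|S_2|\ge m-O(1)$. Moreover, a pattern is specified by one residue and two lengths for each type. Thus there are at most $(2m+1)^{3p}$ patterns in total.

Put $D=C_0(2K\lambda^m)^\alpha$. Choose the finitely many relevant codewords independently and uniformly at random. Consider consecutive zones $Z_1,Z_2$ of one generation, a pattern $(S_1,S_2)$, and times $y<y'$ with
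$$1\le n_{Z_i}(y')-n_{Z_i}(y)\le D\qquad(i=1,2).$$
The associated *bad event* is that $\omega_{Z_i,n_{Z_i}(y)}$ and $\omega_{Z_i,n_{Z_i}(y')}$ agree on $S_i$ for both $i=1,2$. Its probability is $\lesssim(q-1)^{-m}$. It involves four codewords, and it depends on $y,y'$ only through the clock readings.

We count the bad events involving a given codeword $\omega_{Z,a}$. There are two choices for the neighbouring zone $Z'$. During a time interval in which $Z$ does not tick, $\rho<2Ks_k$ at the left endpoint of $Z'$, by (7). So $Z'$ ticks $O(1)$ times in that interval, by (R3). Hence only $O(1)$ readings of $Z'$ occur while $Z$ reads $a$. Both clocks are monotone, so there are then $O(D)$ possibilities for the pair of readings at the other time.

Thus each bad event shares a codeword with $\lesssim\lambda^{\alpha m}(2m+1)^{3p}$ others. Since $\lambda^\alpha<q-1$, this number times the probability of a bad event tends to 0 as $m\to\infty$. By the Lovász local lemma [AS], for a large $m$ independent of $n$, some choice of codewords avoids every bad event. Fix such an $m$ and such a choice. Constants may now depend on $m$.

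**Step 4: the fibres are bounded.** All points $v$ in one fibre of $f$ have the same set $N(I_v)$. By Lemma 4.1, their cells have comparable lengths, and they lie in a common arc $I_w$ of comparable length. So a bounded number of points meets all these cells. It suffices to bound the number of points of the fibre whose cell contains a given $x$.

These points have distinct times. Let $y$ and $y'$ be the first and last of these times, and let $v$ be the point with time $y$. We claim that
$$\rho(x,\cdot)<2Ks_k\ \text{ on }[y,y']\qquad\text{for every }k\ge0\text{ with }s_{k+1}\ge|I_v|.\tag{8}$$

For $k=0$ this is our normalisation. Suppose that (8) holds for $k-1$ but fails for $k$ at a time $y''$. Since $\rho(x,y)/|I_v|$ is bounded independently of $m$, and $m$ is large, we have $y''\neq y$.

Let $Z_1,Z_2$ be the zones of generation $k$ associated with $x$ in Step 3. By (7), both tick at $y''\in(y,y']$. By (R3) and the case $k-1$ of (8), at most $D$ times in $[y,y']$ have $\rho(x,\cdot)\ge s_k$. So, by (7), each clock advances by at most $D$ between $y$ and $y'$. But every wall of $N(I_v)$ has the same label at times $y$ and $y'$. Thus a bad event occurs, which is a contradiction. This proves (8).

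Taking the largest $k$ in (8) gives $\rho(x,\cdot)\lesssim|I_v|$ on $[y,y']$. On the other hand, $\rho(x,\cdot)\asymp|I_v|$ at each of the times we are counting. By (R3), their number is bounded.

**Step 5: quasiconvexity and passage to the limit.** The choices in this step are made in the original coordinate $x$, so they do not depend on $n$. We then take $n$ large enough to accommodate them.

Let $v=(u,y)$ and $x\in I_v$, and let $I\supset I_v$ be an interval with $|I|>\rho(x,y)$. By (R4), there is a first time $y'>y$ with $\rho(x,y')\ge|I|$. Let $v'$ be the point with time $y'-1$ whose cell contains $x$. By (R2), $|I_{v'}|\asymp|I|$. By (L), $F(I,y)=F(I,y'-1)$. So $F(I,y)$ is uniformly close to $f(v')$.

Now let $v_1,v_2\in\mathbb Z^2$ have times $y_1,y_2$. By (L), a sufficiently long interval $I$ containing both cells satisfies $F(I,y_1)=F(I,y_2)$. Enlarge $I_{v_i}$ to $I$ in finitely many steps, each at most doubling the length. This gives a sequence of points with bounded gaps along a geodesic from $f(v_i)$ to $F(I,y_i)$. By the previous paragraph, each of these points is uniformly close to the image of a point of ℤ² chosen independently of $n$.

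Since triangles are thin, every geodesic $[f(v_1),f(v_2)]$ lies in a uniform neighbourhood of $f(V')$. Here $V'$ is a finite set depending on $v_1,v_2$ but not on $n$.

Finally, translate the map for each $n$ so that $f(0)=1$, and pass to a pointwise limit along a subsequence. The limit is Lipschitz, has bounded fibres, and has quasiconvex image. ∎

## 6. Proof of Theorem B

Put $b=2r-1$. The random group is $G=\langle S\mid R\rangle$, where $|S|=r$ and $R$ is a list of $\lfloor b^{d\ell}\rfloor$ independent, uniformly random, cyclically reduced words of length $\ell$. "With high probability" and $O(\cdot)$ refer to $\ell\to\infty$.

We build the embedding one cell at a time, as Mackay does for round trees [Ma]. We use only a sparse sublist of the relators, and then show that the other relators cause no distortion. This strategy is due to Calegari–Walker [CW] and Frost [Fr].

For $0<d_1<d$, let $R_1$ consist of the first $\lfloor b^{d_1\ell}\rfloor$ relators, and let $R_2$ consist of the rest. The following standard facts hold with high probability [Ol].

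- **(G1)** $G$ is non-elementary and $4\ell/(1-2d)$-hyperbolic. Every reduced van Kampen diagram $D$ satisfies $|\partial D|\ge(\frac12-d)\ell|D|$, where $|D|$ is its number of faces.
- **(G2)** No word of length at least $3d_1\ell$ occurs in two different places in the cyclic words of $R_1^{\pm1}$. Every reduced word of length at most $d_1\ell/2$ is a prefix of a member of $R_1$.

Put $c=\frac12\min(1-2d,\frac14)$ and $\varepsilon=c/3$. Apply the local-to-global principle [CDP, Ch. 3] to the metric rescaled by $1/\ell$. It gives $K_0=K_0(d)\ge1$ with the following property. If every subpath of length $t\le K_0\ell$ of a path in $G$ has endpoints at distance at least $ct$, then the path is a quasigeodesic, with constants independent of the path.

Now fix constants
$$K=\Big\lceil\frac{2K_0}{1/2-d}\Big\rceil,\qquad 0<d_1<\min\Big(d,\frac{\varepsilon}{20K^2}\Big),\qquad p\ge\frac6{d_1},\qquad q=p-1,\qquad n_0=\lceil4d_1p\rceil .$$
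Fix also an integer $a\ge2$ with $b^a>2q+2a(2q)^{n_0}$. None of these constants depends on $\ell$.

### Labelling the building

The polygons (*chambers*) of $I_{p,q}$ are the elements $g\in\Gamma_{p,q}$. The edges are the cosets $g\langle a_i\rangle$, and the vertices are the cosets $g\langle a_i,a_{i+1}\rangle$. Vertices have valence $2q$. Each coset has a unique shortest element, which is a prefix of the others. For an edge, we call this element its *creator*.

Add the chambers in order of length. By the normal form theorem, a chamber $g\ne1$ meets the union of the earlier chambers in one edge or in two consecutive edges. These edges are created by prefixes of $g$ of length $|g|-1$. The remaining edges of $g$ form its *new arc*.

We label oriented edges by reduced words in $S^{\pm1}$. For an edge path $\tau$ without backtracking, let $[\tau]$ be its freely reduced word. Call $\tau$ *readable* if $[\tau]$, with its first and last $a$ letters deleted, occurs in a cyclic word of $R_1^{\pm1}$. We maintain three conditions.

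1. Each label has length within $a$ of $\ell/p$. The boundary word of each chamber is conjugate in the free group to a member of $R_1^{\pm1}$.
2. The labels of distinct edges leaving a vertex have distinct prefixes of length $a$.
3. No readable path consists of $n_0$ edges created before some chamber, followed by an edge created by that chamber.

By condition 2, fewer than $a$ letters cancel from each end of each edge when we form $[\tau]$.

Label the first chamber by cutting the first relator into $p$ nearly equal parts. For a later chamber, let $w$ be the reduced word of its attaching path. At each endpoint of the new arc, we first choose the initial $a$ letters $\pi$ of the new edge leaving that endpoint. There are $b^a$ choices that do not cancel against $w$. Condition 2 excludes at most $2q$ of them.

For condition 3, let $\tau$ be one of the at most $(2q)^{n_0}$ old paths of $n_0$ edges ending at this endpoint. For large $\ell$, its trimmed word has length at least $3d_1\ell$, so by (G2) it occurs in at most one place. Let $\pi_0$ be the last $a$ letters of $[\tau]$. If $\tau$ followed by the new edge is readable, then the reduced form of $\pi_0\pi$ follows that occurrence. This reduced form has length at most $2a$, so $\tau$ excludes at most $2a$ values of $\pi$.

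Thus admissible words $\pi_1,\pi_2$ exist at the two endpoints. The reduced word $\pi_1^{-1}w\pi_2$ has length at most $2\ell/p+4a\le d_1\ell/2$. Take the first member of $R_1$ with this prefix. Label the new arc by the complement of $w$ in this cyclic word, cut into nearly equal parts by a fixed rule. The new lengths differ from $\ell/p$ by at most $4a/(p-2)+1\le a$. This completes the induction.

The building is simply connected, so by condition 1 the labels define a Lipschitz map $\iota$ from its vertices to $G$.

For each pair of vertices, choose chambers $g,g'$ containing them. Let $Y$ be the union of all chambers that are prefixes of $g$ or of $g'$. Call a shortest edge path in $Y$ between the two vertices *preferred*. Let $\mathcal W$ be the set of subwords of length at most $K_0\ell$ of the words $[\tau]$, for $\tau$ preferred. This set depends only on $R_1$.

**Lemma 6.1.** *For large $\ell$, we have $|\mathcal W|\le b^{5d_1\ell}$. Moreover, no member of $\mathcal W$ longer than $3\ell/4$ occurs in a cyclic word of $R_1^{\pm1}$.*

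*Proof.* A member of $\mathcal W$ is a subword of $[\tau]$ for a subpath $\tau$ of a preferred path, with $O(1)$ edges. The creators of these edges lie in $Y$, and their lengths lie in an interval $[L,L+O(1)]$. By Lemma 4.2, $Y$ has at most four chambers of each length.

The labels of a chamber of length $L$ are determined by its relator up to $O(1)$ choices. The labels of each longer chamber of $Y$ are determined by those of the chambers of $Y$ of length one less, again up to $O(1)$ choices. These choices are the attaching edges and the words $\pi_1,\pi_2$. Hence $|\mathcal W|=O(\ell^2|R_1|^4)$, which gives the first assertion.

Now let $\tau$ be a readable subpath of a preferred path, and let $g''\subset Y$ be the last chamber to create one of its edges. Subpaths and reverses of readable paths are readable. So by condition 3, fewer than $n_0$ edges of $\tau$ precede the first edge created by $g''$, and fewer than $n_0$ follow the last one. The remaining part of $\tau$ joins two vertices of $g''$. It is shortest in $Y$, so it has at most $p/2$ edges.

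Hence a member of $\mathcal W$ occurring in a cyclic word of $R_1^{\pm1}$ has length at most $(p/2+2n_0+2)(\ell/p+a)\le3\ell/4$. ∎

### The remaining relators

A *test diagram* is a reduced van Kampen diagram over $R$ that is homeomorphic to a disc and has at most $K$ faces, together with a boundary subpath $\gamma$ labelled by a member of $\mathcal W$.

For a set $\mathcal F_2$ of $R_2$-faces, let $E(\mathcal F_2)$ count the edges that have a face of $\mathcal F_2$ on one side and, on the other side, $\gamma$, an $R_1$-face, or a face of $\mathcal F_2$.

**Lemma 6.2.** *With high probability, $E(\mathcal F_2)\le d\ell|\mathcal F_2|+\varepsilon\ell$ for every test diagram and every $\mathcal F_2$.*

*Proof.* We adapt Ollivier's counting argument [Ol]. Condition on $R_1$. A *scheme* records the following data:

- the unlabelled diagram, with starting points and orientations of its faces;
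- the path $\gamma$ and the $R_1$-faces, with their labels;
- the set $\mathcal F_2$, and which of its faces bear the same relator.

There are at most $\ell^{O(1)}b^{(5+K)d_1\ell}$ schemes.

Fix a scheme. Order the unknown relators of $\mathcal F_2$ by their multiplicities $m_1\ge m_2\ge\cdots$, and order their letter positions lexicographically. Each counted edge either prescribes a letter, or determines the letter in one position from the letter in an earlier position. The two positions cannot coincide, since otherwise the diagram would be unreduced or a letter would equal its inverse. If $k_j$ positions of the $j$-th relator are constrained in this way, then $E(\mathcal F_2)\le\sum_jm_jk_j$.

In a random reduced word, each constrained letter takes the required value with conditional probability at most $1/b$. Conditioning on cyclic reduction costs a factor of at most 2 per word. So, for every $i$, the probability that distinct members of $R_2$ satisfy the constraints on the first $i$ relators is at most $2^Kb^{-\sum_{j\le i}(k_j-d\ell)}$.

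Since $(5+K)d_1<\varepsilon/K$, with high probability every realised scheme satisfies $\sum_{j\le i}(k_j-d\ell)\le\varepsilon\ell/K$ for all $i$. Summation by parts then gives
$$\sum_jm_j(k_j-d\ell)\le m_1\varepsilon\ell/K\le\varepsilon\ell.\qquad∎$$

From now on we assume the conclusion of Lemma 6.2.

**Lemma 6.3.** *Every test diagram $D$ has at least $c\ell|D|$ boundary edges outside $\gamma$.*

*Proof.* Call an $R_1$-face *split* if its boundary cycle shares more than one maximal subpath of positive length with $\gamma$. If no face is split, let $\mathcal F$ be the set of all faces.

Otherwise, take a split face and two consecutive such subpaths. Join them by a curve through the interior of the face. The curve cuts off a nonempty set $\mathcal F$ of other faces, on the side containing the intervening part of $\gamma$. Make the choice so that $|\mathcal F|$ is minimal. Then no face of $\mathcal F$ is split, and none has a boundary edge outside $\gamma$. The only face outside $\mathcal F$ that shares an edge with a face of $\mathcal F$ is the chosen $R_1$-face.

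In either case, write $\mathcal F=\mathcal F_1\sqcup\mathcal F_2$ according to whether a face bears a relator of $R_1$ or of $R_2$. Let $e$ be the number of edges of these faces on $\partial D\setminus\gamma$.

By Euler's formula, $D$ has at most $3K$ maximal interior arcs. By (G2), each arc between $R_1$-faces has length less than $3d_1\ell$. By Lemma 6.1, each face of $\mathcal F_1$ has at most $3\ell/4$ edges on $\gamma$. Adding the perimeters of the faces of $\mathcal F$ gives
$$\ell|\mathcal F|\le2E(\mathcal F_2)+18Kd_1\ell+\tfrac34\ell|\mathcal F_1|+e .$$
By Lemma 6.2,
$$e\ge(1-2d)\ell|\mathcal F_2|+\tfrac14\ell|\mathcal F_1|-3\varepsilon\ell\ge c\ell|\mathcal F|>0 .$$
In the split case $e=0$, which is a contradiction. So $\mathcal F$ is the set of all faces, and the lemma follows. ∎

### Conclusion

Let $\gamma$ be a path in $G$ labelled by a member of $\mathcal W$, and let $\gamma'$ be a geodesic with the same endpoints. By (G1), a reduced diagram between them has at most $K$ faces.

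The path $\gamma$ is simple in this diagram. Otherwise, since its label is reduced, a shortest closed subpath would bound a test diagram with no boundary edge outside $\gamma$. This would contradict Lemma 6.3.

So the diagram is a chain of shared arcs and discs, and each disc is bounded by a subpath of $\gamma$ and a subpath of $\gamma'$. A disc $D$ has at most $\ell|D|$ edges on $\gamma$. By Lemma 6.3, it has at least $c\ell|D|$ edges on $\gamma'$. Hence $|\gamma'|\ge c|\gamma|$.

By the choice of $K_0$, the words $[\tau]$ of preferred paths label uniform quasigeodesics in $G$. Each edge of $\tau$ contributes at least $\ell/p-3a$ letters to $[\tau]$, and any two vertices are joined by a preferred path. So $\iota$ is a quasi-isometric embedding of $I_{p,p-1}$, and hence $\Gamma_{p,p-1}$ embeds quasi-isometrically in $G$. Theorem A now gives a translation-like action of ℤ² on $G$. ∎
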